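\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{thmintro}{Theorem \ref{MainThm}}

\newcommand{\id}{\mathrm{id}}
\newcommand{\TamG}{\mathit{Tam}(G)}
\newcommand{\TTamG}{T\text{-}\mathit{Tam}(G)}
\newcommand{\SMackG}{\mathit{SMack}(G)}
\newcommand{\Gs}{{}_G\mathit{set}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PQ}{\mathcal{P}_Q}
\newcommand{\mo}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Semi-group Tambara functors with coefficients]{A direct construction of semi-group Tambara functors with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

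\begin{abstract}
Let $G$ be a finite group. Nakaoka associated to a Tambara functor $T$ and a semi-Mackey functor $M$ on $G$ a Tambara functor $T[M]$, which plays the role of a semi-group ring and includes the Tambarization and the Dress construction as special cases.

We give a short proof of his theorem from the axioms. We define $T[M]$ by formal transfers of monomials, subject to one relation. The argument needs neither the tensor product of Tambara functors nor the ring-completion of semi-Tambara functors. The existence of the Tambarization, and the fact that the Dress construction gives a Tambara functor, are consequences of it.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

For a finite group $G$, semi-Mackey functors and Tambara functors are the $G$-bivariant counterparts of commutative monoids and commutative rings. It is thus natural to ask for a counterpart of the semi-group ring $R[Q]$. Two partial answers came first. The \emph{Dress construction} $T_Q$ of Oda and Yoshida \cite{OY} allows any Tambara functor $T$ as the coefficient, but requires $Q$ to be a finite $G$-monoid. Nakaoka's \emph{Tambarization} $\mathcal{T}(M)$ \cite{NTam} allows any semi-Mackey functor $M$, but its coefficient is the Burnside functor $\Omega$. Nakaoka then unified the two \cite[Theorem 2.5]{NDress}:

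\begin{thmintro}
There is a functor $\F\colon\TamG\times\SMackG\to\TamG$ such that $\F(T,-)$ is left adjoint to the forgetful functor from $T$-Tambara functors to $\SMackG$. It gives $R[Q]$ when $G$ is trivial, and there are natural isomorphisms $\F(\Omega,M)\cong\mathcal{T}(M)$ and $\F(T,\PQ)\cong T_Q$.
\end{thmintro}

In \cite{NDress}, $\F(T,M)$ is defined as $T\otimes_\Omega\mathcal{T}(M)$. This requires three earlier results: labeled $G$-sets form a semi-Tambara functor \cite{NTam}; multiplicative transfers extend to the ring-completion \cite{Tam}; and the tensor product of two Tambara functors is a Tambara functor and is their coproduct, a theorem of Tambara. A calculation inside the tensor product then gives the comparison with $T_Q$. Strickland's memoir \cite{Str} has later treatments of all three results. We know of no other proof of the theorem for general $T$.

In this article we put the coefficient into the label from the start. An element of $\F(T,M)(X)$ is a formal expression $p_+\mo{t,m}$ with $p\colon A\to X$, $t\in T(A)$ and $m\in M(A)$, to be read as the transfer of the monomial $t\cdot m$. The only relation is the projection formula
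\[ (pa)_+\mo{t,a^*m}=p_+\mo{a_+t,m}. \]
The second and third results above are then unnecessary: negatives come from $T$, and no tensor product occurs. We reprove the first by Yoneda's lemma, without lemmas on the pasting of exponential diagrams (Proposition \ref{PropLabel}). When $M=\PQ$, the pair $(p,m)$ is just a map $A\to X\times Q$, and the formulas for $T_Q$ can be read off.

Several ingredients are due to others. Labeled $G$-sets go back to Jacobson \cite{Jac} and Hartmann--Yal\c{c}\i n \cite{HY}. Their multiplicative transfers and the statement of Proposition \ref{PropLabel} are Nakaoka's \cite[Proposition 2.11]{NTam}. Our relation is one of the two in the usual presentation of the tensor product of Mackey functors \cite{Bouc,Str}, and the map $\psi$ below is a reduced form of the comparison map in \cite{NDress}. Reasoning with generalized points is customary for polynomial functors (cf.\ \cite{GK}). Our contribution is to use $T^\mu\times M$ as the functor of labels and to show that this one relation is a congruence (Claim \ref{ClaimQuot}).

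\bigskip

Throughout, $G$ is a finite group and $\Gs$ is the category of finite $G$-sets. Maps between $G$-sets are equivariant unless stated otherwise. Monoids and (semi-)rings are commutative and unital.

\begin{dfn}
A \emph{semi-Mackey functor} $M$ consists of a set $M(X)$ for each finite $G$-set $X$, and of maps $f^*\colon M(Y)\to M(X)$ and $f_\bullet\colon M(X)\to M(Y)$ for each $f\colon X\to Y$, subject to the following.
\begin{enumerate}
\item Both $f^*$ and $f_\bullet$ are functorial in $f$.
\item (Additivity) $M(\emptyset)$ is a point, and restriction gives a bijection $M(X\amalg X')\cong M(X)\times M(X')$.
\item (Mackey condition) For $f\colon X\to Y$ and $g\colon Y'\to Y$, we have $g^*f_\bullet=\bar f_\bullet\bar g^*$, where $\bar f$ and $\bar g$ are the projections of the pull-back $X\times_YY'$ to $Y'$ and $X$.
\end{enumerate}
Morphisms are families of maps commuting with all $f^*$ and $f_\bullet$. The resulting category is $\SMackG$.
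\end{dfn}

\begin{dfn}
Given $f\colon X\to Y$ and $p\colon A\to X$, let $\Pi_f(A)$ be the $G$-set of pairs $(y,s)$, where $y\in Y$ and $s$ is a set-theoretic section of $p$ over $f^{-1}(y)$. The \emph{exponential diagram} of $f$ and $p$ is
\[
\xymatrix{
X\ar[d]_f & A\ar[l]_p & X\times_Y\Pi_f(A)\ar[l]_-e\ar[d]^{f'}\\
Y && \Pi_f(A)\ar[ll]^\pi
}
\]
where $\pi(y,s)=y$, $e(x,(y,s))=s(x)$, and $f'$ is the projection. The outer square is a pull-back. For any $U\to Y$, the rule $b\mapsto e\circ(X\times_Yb)$ is a bijection
\begin{equation}\label{EqAdj}
(\Gs/Y)(U,\Pi_f(A))\cong(\Gs/X)(X\times_YU,A).
\end{equation}
\end{dfn}

\begin{dfn}[\cite{Tam}]
A \emph{semi-Tambara functor} $T$ consists of sets $T(X)$ and maps $f^*,f_+,f_\bullet$ such that $(f^*,f_+)$ and $(f^*,f_\bullet)$ are semi-Mackey functors, and the \emph{distributive law}
\[ f_\bullet p_+=\pi_+f'_\bullet e^* \]
holds for every exponential diagram. We write $T^\mu$ for the semi-Mackey functor $(f^*,f_\bullet)$. Morphisms are families of maps commuting with the three operations.

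The transfers $\nabla_+$ and $\nabla_\bullet$ along the folding map $\nabla\colon X\amalg X\to X$ make $T(X)$ a semi-ring. If every $T(X)$ is a ring, $T$ is a \emph{Tambara functor}; these form the category $\TamG$. A \emph{$T$-Tambara functor} is a Tambara functor $S$ with a morphism $\sigma\colon T\to S$; these form the category $\TTamG$ of objects under $T$.
\end{dfn}

\begin{rem}
We use the following standard consequences of the axioms. For a semi-Mackey functor $M$, the map $\nabla_\bullet$ makes $M(X)$ a monoid, and restrictions, transfers and morphisms are monoid homomorphisms. The transfer along an isomorphism is inverse to the restriction, and the transfer along a disjoint union of maps is computed componentwise. A Tambara functor satisfies the \emph{projection formula}
\begin{equation}\label{EqProj}
a_+(t\cdot a^*t')=a_+(t)\cdot t'\qquad(a\colon B\to A).
\end{equation}
Indeed this is the distributive law for $\nabla\colon A\amalg A\to A$ and $a\amalg\id\colon B\amalg A\to A\amalg A$.
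\end{rem}

\begin{ex}\label{ExBasic}
\ 
\begin{enumerate}
\item The Burnside functor $\Omega$, with $\Omega(X)$ the Grothendieck ring of $\Gs/X$, is the initial Tambara functor (\cite{Tam}, \cite{Str}). We use this only for the assertion about $\Omega$.
\item For a $G$-monoid $Q$, let $\PQ(X)$ be the set of $G$-maps $m\colon X\to Q$. This is a semi-Mackey functor, with $f^*m=mf$ and $(f_\bullet m)(y)=\prod_{x\in f^{-1}(y)}m(x)$.
\end{enumerate}
\end{ex}

\section{Construction of the generalized Dress functor}

First we recall the two constructions which appear in the theorem. We do not assume that the first satisfies the Tambara axioms, nor that the second exists.

\begin{dfn}[\cite{OY}]\label{DefDress}
Let $T$ be a Tambara functor and $Q$ a finite $G$-monoid. The \emph{Dress construction} is $T_Q(X)=T(X\times Q)$, with the operations
\[ (f\times Q)^*,\qquad(f\times Q)_+,\qquad(\mu_f)_+f'_\bullet e^* \]
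for $f\colon X\to Y$. Here $f'$ and $e$ belong to the exponential diagram of $f$ and $p_X$, where $p_X,p_Q$ are the projections of $X\times Q$, and
\[ \mu_f\colon\Pi_f(X\times Q)\to Y\times Q\ ;\ (y,s)\mapsto\Bigl(y,\prod_{x\in f^{-1}(y)}p_Q(s(x))\Bigr). \]
\end{dfn}

\begin{dfn}[\cite{NTam}]
The \emph{Tambarization} $\mathcal{T}$ is the left adjoint of $(-)^\mu\colon\TamG\to\SMackG$.
\end{dfn}

We build $\F(T,M)$ from labeled $G$-sets.

\begin{dfn}\label{DefLabel}
Let $N$ be a semi-Mackey functor. A \emph{labeled $G$-set} over $X$ is a triple $(A,p,n)$ with $p\colon A\to X$ in $\Gs$ and $n\in N(A)$. It is isomorphic to $(A',pc,c^*n)$ for each isomorphism $c\colon A'\to A$. Let $L_N(X)$ be the set of isomorphism classes. For $f\colon X\to Y$ and $g\colon X'\to X$, put
\begin{align*}
g^*(A,p,n)&=(A\times_XX',\ \bar p,\ \bar g^*n),\\
f_+(A,p,n)&=(A,\ fp,\ n),\\
f_\bullet(A,p,n)&=(\Pi_f(A),\ \pi,\ f'_\bullet e^*n).
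\end{align*}
\end{dfn}

\begin{prop}\label{PropLabel}
$L_N$ is a semi-Tambara functor.
\end{prop}

\begin{proof}
Additivity holds because a labeled $G$-set over $X\amalg X'$ amounts to one over $X$ and one over $X'$, and there is only one over $\emptyset$.

For $\xi=(A,p,n)$ and $x\colon U\to X$, let $\xi(x)$ be the set of maps $a\colon U\to A$ with $pa=x$. We give $a$ the \emph{weight} $a^*n\in N(U)$. By Yoneda's lemma, weight-preserving bijections $\xi(x)\cong\xi'(x)$, natural in $x\in\Gs/X$, come from an isomorphism $\xi\cong\xi'$. (The labels correspond since $n$ is the weight of $\id_A\in\xi(p)$.) For $x'\colon U\to X'$ and $y\colon U\to Y$, we have naturally
\[ (g^*\xi)(x')=\xi(gx'),\qquad(f_+\xi)(y)=\coprod_{fx=y}\xi(x),\qquad(f_\bullet\xi)(y)=\xi(X\times_YU\to X). \]
The first two identifications preserve weights. The third is \eqref{EqAdj}, and under it the weights on the right are transferred along the projection $\rho\colon X\times_YU\to U$. Indeed, the Mackey condition for $N$ gives $b^*f'_\bullet e^*n=\rho_\bullet(X\times_Yb)^*e^*n$.

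We check the axioms by these formulas. All identifications below are natural in $U$.

\smallskip
\noindent(a) (Functoriality) This is clear for identity maps, for $(-)^*$ and for $(-)_+$. Let $h\colon Y\to Z$. Since $X\times_Y(Y\times_ZU)=X\times_ZU$, both $h_\bullet f_\bullet\xi$ and $(hf)_\bullet\xi$ have the value $\xi(X\times_ZU\to X)$ at $U\to Z$, with weights transferred to $U$.

\smallskip
\noindent(b) (Mackey conditions) Let $h\colon Y'\to Y$ and $y'\colon U\to Y'$. At $y'$, both $h^*f_+\xi$ and $\bar f_+\bar h^*\xi$ have the value $\coprod_{fx=hy'}\xi(x)$. Both $h^*f_\bullet\xi$ and $\bar f_\bullet\bar h^*\xi$ have the value $\xi(X\times_YU\to X)$, with weights transferred to $U$.

\smallskip
\noindent(c) (Distributive law) Let $\eta$ be a labeled $G$-set over $A$, and let $y\colon U\to Y$. Then
\[ (f_\bullet p_+\eta)(y)=\coprod_a\eta(a),\qquad(\pi_+f'_\bullet e^*\eta)(y)=\coprod_b\eta(e\circ(X\times_Yb)), \]
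where $a\colon X\times_YU\to A$ runs over the maps over $X$, and $b\colon U\to\Pi_f(A)$ over the maps over $Y$. In both, weights are transferred along $\rho$. They agree by \eqref{EqAdj}.
\end{proof}

We can now prove Nakaoka's theorem.

\begin{thm}\label{MainThm}
Let $G$ be a finite group. There exists a functor
\[ \F\colon\TamG\times\SMackG\to\TamG \]
with the following properties.
\begin{enumerate}
\item[{\rm (i)}] For trivial $G$, it is the semi-group ring functor $(R,Q)\mapsto R[Q]$.
\item[{\rm (ii)}] $\F(\Omega,M)\cong\mathcal{T}(M)$, naturally in $M$.
\item[{\rm (iii)}] $\F(T,\PQ)\cong T_Q$, naturally in $T$ and in the finite $G$-monoid $Q$.
\item[{\rm (iv)}] $\F(T,M)$ is naturally a $T$-Tambara functor, and for each $T$ the functor $\F(T,-)\colon\SMackG\to\TTamG$ is left adjoint to $(S,\sigma)\mapsto S^\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $L=L_{T^\mu\times M}$. For $t\in T(A)$ and $m\in M(A)$, write $\mo{t,m}\in L(A)$ for the class of $(A,\id,(t,m))$. Then $(A,p,(t,m))=p_+\mo{t,m}$. By Definition \ref{DefLabel},
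\begin{equation}\label{EqMono}
f^*\mo{t,m}=\mo{f^*t,f^*m},\qquad f_\bullet\mo{t,m}=\mo{f_\bullet t,f_\bullet m}.
\end{equation}
A \emph{basic pair} over $A$ is a pair of elements of $L(A)$ of the form
\[ \bigl(\,a_+\mo{t,a^*m},\ \mo{a_+t,m}\,\bigr)\qquad(a\colon B\to A,\ t\in T(B),\ m\in M(A)). \]
Let $\sim$ be the equivalence relation on $L(X)$ generated by $p_+\xi\sim p_+\eta$, for all $p\colon A\to X$ and all basic pairs $(\xi,\eta)$ over $A$. Define
\[ \F(T,M)(X)=T[M](X)=L(X)/{\sim}. \]

\begin{claim}\label{ClaimQuot}
The operations of $L$ make $T[M]$ a semi-Tambara functor.
\end{claim}

\begin{proof}
First, $f^*$ and $f_\bullet$ send basic pairs to basic pairs. For $f\colon A'\to A$, the Mackey conditions for $L$ and $T$, together with \eqref{EqMono}, give
\[ f^*a_+\mo{t,a^*m}=\bar a_+\mo{\bar f^*t,\ \bar a^*f^*m},\qquad f^*\mo{a_+t,m}=\mo{\bar a_+\bar f^*t,\ f^*m}. \]
For $f\colon A\to Y$, take the exponential diagram of $f$ and $a$. Its outer square gives $f'_\bullet e^*a^*m=\pi^*f_\bullet m$. Thus the distributive laws for $L$ and $T$ give
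\[ f_\bullet a_+\mo{t,a^*m}=\pi_+\mo{f'_\bullet e^*t,\ \pi^*f_\bullet m},\qquad f_\bullet\mo{a_+t,m}=\mo{\pi_+f'_\bullet e^*t,\ f_\bullet m}. \]
Since $f_+p_+=(fp)_+$, $f^*p_+=\bar p_+\bar f^*$ and $f_\bullet p_+=\pi_+f'_\bullet e^*$ in $L$, it follows that all three operations preserve $\sim$. Hence functoriality, the Mackey conditions and the distributive law pass to $T[M]$.

Finally, the disjoint union of a generating relation over $X$ with a trivial one ($a=\id$) over $X'$ is a generating relation over $X\amalg X'$, and likewise with $X,X'$ interchanged. So the bijection $L(X\amalg X')\cong L(X)\times L(X')$ induces a bijection for $T[M]$.
\end{proof}

Put $\iota(t)=\mo{t,1}$ and $u(m)=\mo{1,m}$. By \eqref{EqMono}, the map $\mo{-,-}\colon T^\mu\times M\to T[M]^\mu$ is a morphism of semi-Mackey functors. Hence so are $\iota$ and $u$, and
\begin{equation}\label{EqGen}
p_+\mo{t,m}=p_+(\iota(t)\cdot u(m)).
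\end{equation}
The basic pairs with $m=1$ say that $\iota$ also commutes with additive transfers. Thus $\iota\colon T\to T[M]$ is a morphism of semi-Tambara functors. In particular $\iota(-1)+1=0$ in each semi-ring $T[M](X)$, which is therefore a ring. So $(T[M],\iota)$ is a $T$-Tambara functor. Morphisms $T\to T'$ and $M\to M'$ act on labels, preserving the operations and the basic pairs. This makes $\F$ a functor, for which $\iota$ and $u$ are natural.

\smallskip
\noindent(iv) Let $(S,\sigma)$ be a $T$-Tambara functor and $\alpha\colon M\to S^\mu$ a morphism. We must show that there is a unique morphism $\Phi\colon T[M]\to S$ with $\Phi\iota=\sigma$ and $\Phi u=\alpha$. By \eqref{EqGen}, the only candidate is
\[ \Phi(p_+\mo{t,m})=p_+\theta(t,m),\qquad\theta(t,m)=\sigma(t)\cdot\alpha(m). \]
It is well defined on isomorphism classes, and it respects $\sim$ because \eqref{EqProj} gives $a_+\theta(t,a^*m)=\theta(a_+t,m)$. Clearly $\Phi\iota=\sigma$, $\Phi u=\alpha$, and $\Phi$ commutes with $f_+$. Since $\theta\colon T^\mu\times M\to S^\mu$ is a morphism of semi-Mackey functors, the Mackey condition and the distributive law in $S$ give, for $n=(t,m)$,
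\[ g^*p_+\theta(n)=\bar p_+\theta(\bar g^*n),\qquad f_\bullet p_+\theta(n)=\pi_+\theta(f'_\bullet e^*n). \]
By Definition \ref{DefLabel}, this says that $\Phi$ commutes with $g^*$ and $f_\bullet$.

\smallskip
\noindent(i), (ii) For trivial $G$, Tambara functors are rings and semi-Mackey functors are monoids, and (iv) is the universal property of $R[Q]$. For $T=\Omega$, we have $\TTamG=\TamG$ by Example \ref{ExBasic}, so (iv) says that $\F(\Omega,-)$ is left adjoint to $(-)^\mu$.

\smallskip
\noindent(iii) For $M=\PQ$, a label $m$ is a map $A\to Q$. Define
\[ \psi\colon T[\PQ](X)\to T(X\times Q)\ ;\ p_+\mo{t,m}\mapsto(p,m)_+t. \]
It is well defined since $(pa,ma)_+t=(p,m)_+a_+t$, and it is natural in $T$ and $Q$. Its inverse is $\varphi(t)=(p_X)_+\mo{t,p_Q}$. Indeed $\psi\varphi=\id$, and the defining relation with $a=(p,m)$ reads $p_+\mo{t,m}=\varphi((p,m)_+t)$. Now Definition \ref{DefLabel} gives
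\[ \psi f^*\varphi=(f\times Q)^*,\qquad\psi f_+\varphi=(f\times Q)_+,\qquad\psi f_\bullet\varphi=(\pi,f'_\bullet e^*p_Q)_+\,f'_\bullet e^*. \]
By the definition of the transfer in $\PQ$, we have $(f'_\bullet e^*p_Q)(y,s)=\prod_{x\in f^{-1}(y)}p_Q(s(x))$, that is, $(\pi,f'_\bullet e^*p_Q)=\mu_f$. These are the operations of Definition \ref{DefDress}. Hence $T_Q$ is a Tambara functor and $\psi$ is an isomorphism.
\end{proof}

\section{Some remarks on the earlier constructions}

This section is not needed for Theorem \ref{MainThm}. It compares $T[M]$ with the models used before.

In \cite{NTam}, the value $\mathcal{T}(M)(X)$ is realized as the Grothendieck group $K(X)$ of the additive monoid $L_M(X)$, whose sum is the disjoint union. This description is also recovered from ours.

\begin{prop}
The maps $L_M(X)\to\Omega[M](X)$, $(A,p,m)\mapsto p_+\mo{1,m}$, commute with the three operations and induce isomorphisms $\kappa\colon K(X)\to\Omega[M](X)$.
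\end{prop}

\begin{proof}
The first assertion holds since $f^*1=1$ and $f_\bullet1=1$. Given $(A,p,m)$, let $\chi_{p,m}\colon\Omega(A)\to K(X)$ be the additive map sending the class $c_+1$ of $c\colon C\to A$ to $(C,pc,c^*m)$. On these generators we see that $\chi_{pa,a^*m}=\chi_{p,m}\circ a_+$. So $\chi(p_+\mo{t,m})=\chi_{p,m}(t)$ is well defined. It is additive, and $\chi\kappa=\id$. Conversely, $\kappa\chi_{p,m}(t)=p_+\mo{t,m}$ holds for $t=c_+1$ by the defining relation. It then holds for all $t$, as both sides are additive in $t$ by \eqref{EqGen}.
\end{proof}

\begin{rem}
Since $\otimes_\Omega$ is the coproduct in $\TamG$ \cite{Str}, the functor $T\otimes_\Omega\mathcal{T}(-)$ of \cite{NDress} also satisfies (iv). It is therefore naturally isomorphic to $T[-]$.
\end{rem}

\begin{rem}
Our definition says that $T[M](X)$ is the colimit of the sets $T(A)$, along additive transfers, over the category of labeled $G$-sets $(A,p,m)$. Here a morphism is a map over $X$ which pulls one label back to the other. For $M=\PQ$ with $Q$ finite, this category is $\Gs/(X\times Q)$. It has a terminal object, which explains why the colimit reduces to $T(X\times Q)$.
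\end{rem}

\end{document}
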